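# Nonparametric Invariant Probabilistic Prediction from Two Environments

Claude

*Autonomous unpublished manuscript*

## Abstract

Under hidden confounding, the only probabilistic prediction that stays calibrated under all interventions on the covariates is the do-interventional distribution. We show that it can be learned from two unpaired samples: an observational one, and one in which unrecorded random noise has been added to the covariates. The response may be any function of any number of covariates that is continuous and strictly increasing in a scalar noise variable, and the confounding is unrestricted. Identification follows from a convex score that can be computed from the two observed distributions. Under a full-support condition, symmetric noise identifies the target if and only if it is not confined to a proper closed subgroup. For bounded covariates, we convert any distributional regression estimator into an estimator of the do-interventional distribution whose uniform error is larger by only a constant factor and a nearly parametric term. The minimax rate is thus the same as without confounding. For symmetric noise with a smooth positive density, a data-driven version is consistent for every such response mechanism and every form of confounding.

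## 1 Introduction

We want to predict the distribution of a response $Y\in\mathbb R$ from covariates $X\in\mathbb R^d$ when the test data come from an unknown intervention on $X$. If $X$ and $Y$ have hidden common causes, the conditional distribution of $Y$ given $X$ changes with the intervention. Prediction intervals derived from it can then lose all coverage.

Henzi et al. (2025) formulated this problem and proposed the do-interventional distribution as the target. They proved that its expected proper score cannot in general be constant over all interventions. They also introduced invariant probabilistic prediction (IPP), which penalizes differences in risk between training environments. IPP is consistent under an identifiability assumption, which they study in the Gaussian heteroscedastic linear model. Identifiability in more complex nonlinear models is left open in their discussion. It is the subject of this article.

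An environment label is a discrete instrument, and a discrete instrument is usually too weak for a continuous treatment. Nonparametric instrumental quantile regression (Chernozhukov and Hansen, 2005; Horowitz and Lee, 2007) requires completeness-type conditions and solves a nonlinear ill-posed problem. Loh (2019) obtains identification with a discrete instrument for a topologically generic set of distributions. Kook and Pfister (2024) use invariance of the probability integral transform, as we do, but for a binary treatment. Control function methods (Imbens and Newey, 2009) and the distributional instrumental variable method (Holovchak et al., 2025) rely on a monotone first stage. The recent invariance guarantees of Holovchak et al. (2026) assume an additive outcome equation.

Two lines of work are closest to ours. Torgovitsky (2015), D'Haultfœuille and Février (2015) and Gunsilius (2023) identify nonseparable models with a binary instrument. There the instrument moves the covariates by a deterministic monotone or cyclically monotone map, and the argument follows the orbits of that map. The causal Dantzig (Rothenhäusler et al., 2019) and DRIG (Shen et al., 2023) use the random additive interventions considered here, but their guarantees concern linear models and the mean. A random intervention destroys the correspondence between units on which the first line of work rests.

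We show that random interventions nevertheless determine the entire do-interventional distribution, with no parametric form, completeness or genericity assumption. Theorem 1 gives a convex score that identifies it from two environments. Theorem 2 characterizes the symmetric noise distributions for which identification holds. Theorem 3 is a finite-sample oracle inequality, and Corollary 1 deduces the minimax rate. Theorem 4 gives consistency without any regularity of the mechanism in $x$ or of the confounding. To our knowledge, these are the first such results for nonseparable models under noise interventions.

Several tools come from elsewhere. The identity in Theorem 1 is a probabilistic counterpart of the calibration argument for nonlocal perimeters of Cabré (2020). It also extends the classical fact that an acyclic orientation of a graph is determined by its out-degrees. The subgroup condition is that of Choquet and Deny (1960). Our stability arguments use order preservation in the manner of Crandall and Tartar (1980). Fixed-point methods for linear instrumental quantile models appear in Kaido and Wüthrich (2021).

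## 2 Background and setup

### 2.1 Model for the observational distribution

The observational environment is
$$X^0=\varepsilon_X,\qquad Y^0\leftarrow f(X^0,V), \tag{1}$$
where $V$ is uniform on $(0,1)$ and **the joint distribution of $(\varepsilon_X,V)$ is otherwise arbitrary**. The function $f$ is measurable, and $f(x,\cdot)$ is continuous and strictly increasing for each $x$. All location-scale models whose noise has a positive density are of this form.

The do-interventional distribution function is $F^*(y\mid x)=\mathbb P\{f(x,V)\le y\}$. It is continuous in $y$ and satisfies
$$F^*\{f(x,v)\mid x\}=v,\qquad f(x,v)\le y\iff v\le F^*(y\mid x). \tag{2}$$

### 2.2 Model for interventions and training data

As in Henzi et al. (2025), an intervention replaces $\varepsilon_X$ by $g(\varepsilon_X)$. The map $g$ may be random, and is then independent of $(\varepsilon_X,V)$. Besides (1), we observe one interventional environment,
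$$X^1=g(\varepsilon_X),\qquad Y^1\leftarrow f(X^1,V). \tag{3}$$
Let $K(x,\cdot)$ be the law of $g(x)$. Write $P^e$ for the law of $(X^e,Y^e)$, $P^e_X$ for the law of $X^e$, and $F^1$ for the conditional distribution function of $Y^1$ given $X^1$. The two samples are independent, so no unit is seen twice, and the realized $g$ is never recorded.

We call $F^*$ *identified* if all models with the same $K$, $P^0$ and $P^1$ have the same $F^*(\cdot\mid x)$ for $P^1_X$-almost every $x$. Our main example is the noise intervention
$$X^1=\varepsilon_X+U,\qquad U\text{ independent of }(\varepsilon_X,V). \tag{4}$$
Here $K$ need not be known. Suppose that the characteristic function of $X^0$ is nonzero on a dense set, as it is for Gaussian or bounded covariates. Then the characteristic function of $U$ is determined as the ratio of those of $X^1$ and $X^0$.

Suppose $K(x',dx)=k(x',x)\,m(dx)$ for a $\sigma$-finite measure $m$ and some $k>0$. Let $w(x,x')$ be $k(x',x)$ times any positive function of $x$. Bayes' formula and (2) give the *rank equation*
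$$F^1(y\mid x)=A_x\{F^*(y\mid x)\},\qquad A_x(v)=\frac{\mathbb E\{w(x,X^0)1(V\le v)\}}{\mathbb E\{w(x,X^0)\}}. \tag{5}$$
We always use this version of $F^1$. The function $A_x$ is continuous and strictly increasing on $[0,1]$. It is unknown, because $V=F^*(Y^0\mid X^0)$ is unobserved.

### 2.3 Calibration under interventions

A prediction is a measurable function $F(y\mid x)\in[0,1]$ that is nondecreasing in $y$. We allow mass at $\pm\infty$; removing it by renormalization at most doubles the uniform distance to $F^*$. For a set $\mathcal X\subseteq\mathbb R^d$, the worst-case calibration error is
$$\mathrm{cal}_{\mathcal X}(F)=\sup_P\sup_{\tau\in[0,1]}\big|P\{F(Y\mid X)\le\tau\}-\tau\big|,$$
where $P$ ranges over all interventional distributions with covariates in $\mathcal X$.

**Proposition 1.** *For every prediction, $\mathrm{cal}_{\mathcal X}(F)=\sup_{x\in\mathcal X,\,y\in\mathbb R}|F(y\mid x)-F^*(y\mid x)|$.*

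So $F^*$ is the unique prediction with invariant calibration, and uniform error is the relevant loss. All proofs are in the Appendix.

### 2.4 An illustrative example

Let $(\varepsilon_X,\Phi^{-1}(V))$ be standard bivariate normal with correlation $\rho\neq0$, let $U\sim\mathcal N(0,\sigma^2)$ with $\sigma>0$, and let $f$ be arbitrary. Given $X^e=x$,
$$\Phi^{-1}(V)\sim\mathcal N(\rho x/s_e,\;1-\rho^2/s_e),\qquad s_0=1,\quad s_1=1+\sigma^2.$$
Both environments are confounded, and both conditional distributions have $\mathrm{cal}_{\mathbb R}=1$. If $|\rho|=1$, then $Y^0$ is even a deterministic function of $X^0$. Theorem 1 below shows that $F^*$ is identified in all these cases, without knowing that $(\varepsilon_X,\Phi^{-1}(V))$ is Gaussian.

## 3 Identification in nonseparable models

### 3.1 A convex score for the do-interventional distribution

**Definition 1 (Reversible intervention).** The intervention is *reversible* if there is a $\sigma$-finite measure $m$ such that $m(dx)K(x,dx')$ is symmetric, $P^0_X$ has a density $p$ with respect to $m$, and
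$$Z=\iint p(x)p(x')\,m(dx)K(x,dx')\in(0,\infty).$$

If $X^0$ has a Lebesgue density, this covers every symmetric $U$ with a bounded positive density. It also covers $U\sim\mathcal N(a,\Sigma)$ when $\mathbb E\exp(-a^\top\Sigma^{-1}X^0)<\infty$, by taking $m(dx)=\exp(2a^\top\Sigma^{-1}x)\,dx$.

We define a law $Q$ on pairs of observational units. Draw $(X,X')$ from $Z^{-1}p(x)p(x')m(dx)K(x,dx')$. Then draw $Y$ and $Y'$ independently from $P^0(\cdot\mid X)$ and $P^0(\cdot\mid X')$. For a prediction $F$, write $F=F(Y\mid X)$ and $F'=F(Y'\mid X')$, and set
$$S(F)=\tfrac12\,\mathbb E_Q|F-F'|-\mathbb E_Q\big[F\,\{2F^1(Y\mid X)-1\}\big]. \tag{6}$$
This score is convex in $F$ and can be computed from $K$, $P^0$ and $P^1$. Let $V=F^*(Y\mid X)$ and $V'=F^*(Y'\mid X')$ be the hidden noise variables of the two units.

**Theorem 1.** *Assume (1) and (3) with a reversible intervention.*

*(i) If $Q(V=V')=0$, then every prediction satisfies*
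$$S(F)=\mathbb E_Q\big[\,|F-F'|\;1\{(F-F')(V-V')<0\}\big]. \tag{7}$$
*In particular, $S(F)\ge0=S(F^*)$.*

*(ii) Suppose $K$ has a positive symmetric density with respect to $m$. Then (7) holds. If $S(F)=0$ and $F(Y^0\mid X^0)$ is uniform, then $F(Y^0\mid X^0)=F^*(Y^0\mid X^0)$ almost surely. Moreover, $F^*$ is identified.*

The idea is to evaluate the conditional distribution of the *interventional* environment at an *observational* unit. The number $F^1(Y\mid X)$ is the weighted fraction of that unit's neighbours whose hidden noise is smaller. We cannot compare any two units directly, but we know how many comparisons each unit wins. By (7), these counts determine the ordering of neighbouring units.

### 3.2 Which interventions are informative?

Interventions often perturb only a few covariates, so that $U$ has no density. For symmetric noise there is an exact criterion.

**Theorem 2.** *Assume (1), (3) and (4) with $U$ symmetric. Suppose $(\varepsilon_X,V)$ has an almost everywhere positive density on $\mathbb R^d\times(0,1)$, and the density of $\varepsilon_X$ is bounded. Then $F^*$ is identified if and only if $U$ is not concentrated on a proper closed subgroup of $\mathbb R^d$.*

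For instance, suppose each of $d$ environments adds symmetric continuous noise to a different covariate. Pooling them gives a single environment to which Theorem 2 applies. Random shifts by $\pm1$ in dimension one never suffice, whereas arbitrarily weak Gaussian noise does.

The next example shows that the condition $Z<\infty$ cannot be dropped.

**Example 1.** Let $X^0\sim\mathcal N(0,1)$ and $X^1=aX^0+\sigma N$, where $a,\sigma>0$ and $N$ is an independent standard normal variable. If $a^2+\sigma^2>a$, then $F^*$ is identified for every $f$ and every confounding. If $a^2+\sigma^2<a$, then every unconfounded model is observationally equivalent to a confounded one with a different $F^*$. The first inequality is exactly the condition $Z<\infty$.

## 4 Estimation

### 4.1 The method

Suppose we have $n$ observations from each environment. Denote the observational ones by $(X_i,Y_i)$, with hidden noise variables $V_i$. Let $\hat F^1$ be any prediction fitted to the interventional sample.

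Choose $\ell>0$ with $w(x,x')\ge\ell(x)\ell(x')$, and put
$$\omega(x,x')=w(x,x')-\ell(x)\ell(x'),\qquad T(v)=\mathbb E\{\ell(X^0)1(V\le v)\}.$$
The function $T$ is continuous and strictly increasing. With $t=T\{F^*(y\mid x)\}$, equation (5) becomes
$$\ell(x)\,t+\mathbb E\big[\omega(x,X^0)1\{T(V)\le t\}\big]=F^1(y\mid x)\,\mathbb E\{w(x,X^0)\}. \tag{8}$$
The linear term in (8) makes the equation stable, and we solve its sample version.

Take estimates $\hat w$ and $\hat\ell>0$ such that $\hat\omega(x,x')=\hat w(x,x')-\hat\ell(x)\hat\ell(x')\ge0$. Let $H$ be the distribution function of the uniform law on $[-\eta,\eta]$, with $\eta=n^{-1/2}$. For $t\in\mathbb R$ and $u\in\mathbb R^n$, define
$$\Psi_x(t;u)=\hat\ell(x)\,t+\frac1n\sum_{j=1}^n\hat\omega(x,X_j)H(t-u_j),\qquad b(x,y)=\hat F^1(y\mid x)\,\frac1n\sum_{j=1}^n\hat w(x,X_j).$$

**Definition 2 (Rank recalibration).** Let $\hat u\in\mathbb R^n$ solve
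$$\Psi_{X_i}(\hat u_i;\hat u)=b(X_i,Y_i),\qquad i=1,\dots,n. \tag{9}$$
Let $\hat t(x,y)$ be the solution $t$ of $\Psi_x(t;\hat u)=b(x,y)$. The recalibrated prediction is
$$\hat F(y\mid x)=\frac1n\sum_{j=1}^n1\{\hat u_j\le\hat t(x,y)\}.$$

**Lemma 1.** *System (9) has a unique solution. It is the limit of the iteration*
$$u_i\leftarrow u_i-\gamma_i\{\Psi_{X_i}(u_i;u)-b(X_i,Y_i)\},\qquad \gamma_i^{-1}=\hat\ell(X_i)+\frac1{2\eta n}\sum_j\hat\omega(X_i,X_j),$$
*which contracts the maximum norm by the factor $\max_i\{1-\gamma_i\hat\ell(X_i)\}<1$.*

When $\hat\ell\equiv1$ and $\hat w$ is bounded, $O(n^{1/2}\log n)$ iterations give accuracy $1/n$. There are no local optima to avoid.

### 4.2 An oracle inequality

For bounded covariates and noise with a continuous positive density, $w$ can be scaled to lie between $1$ and a constant. The following result needs only this property, and not reversibility.

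**Theorem 3.** *Assume (1) and (3). Suppose $X^0\in\mathcal X$ almost surely, and $1\le w\le\kappa$ and $\hat w\ge1$ on $\mathcal X\times\mathcal X$. Take $\hat\ell\equiv1$. Then, almost surely,*
$$\mathrm{cal}_{\mathcal X}(\hat F)\le2\kappa\sup_{x\in\mathcal X,\,y}|\hat F^1(y\mid x)-F^1(y\mid x)|+4E_n+3G_n+2\kappa n^{-1/2},$$
*where*
$$E_n=\sup_{x\in\mathcal X,\,v\in[0,1]}\Big|\frac1n\sum_j\hat w(x,X_j)1(V_j\le v)-\mathbb E\{w(x,X^0)1(V\le v)\}\Big|,\qquad G_n=\sup_{v\in[0,1]}\Big|\frac1n\sum_j1(V_j\le v)-v\Big|.$$

The constants depend neither on $f$ nor on the confounding. For smooth parametric noise, $E_n$ and $G_n$ are of nearly parametric order. Hence a uniform guarantee for ordinary distributional regression transfers to $F^*$, with no ill-posedness.

Call a function $(s,L)$-Hölder if its derivatives of order $\lceil s\rceil-1$ are Hölder continuous with exponent $s-\lceil s\rceil+1$ and constant $L$.

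**Corollary 1.** *Fix $s>0$, $L\ge1$ and $\mathcal X=[0,1]^d$. Let $\mathcal M$ consist of the models (1), (3), (4) in which*

- *$\varepsilon_X\in\mathcal X$;*
- *$U\sim\mathcal N(a,\Sigma)$, with unknown parameters satisfying $\|a\|\le L$ and $L^{-1}I\preceq\Sigma\preceq LI$;*
- *each function $x\mapsto F^1(y\mid x)$ is $(s,L)$-Hölder on $\mathcal X$.*

*Then*
$$\inf_{\hat F}\sup_{\mathcal M}\mathbb E\,\mathrm{cal}_{\mathcal X}(\hat F)\asymp(\log n/n)^{s/(2s+d)}.$$
*Rank recalibration of a piecewise polynomial estimator attains this rate. The lower bound holds even if confounding is known to be absent.*

For $s\le1$, it is enough to assume the Hölder condition for $F^*$ instead of $F^1$. Indeed, $A_x(v)$ in (5) is Lipschitz in $(x,v)$ with a constant depending only on $d$ and $L$, whatever the confounding.

### 4.3 Consistency without smoothness

We now allow unbounded covariates and noise with an unknown density $h$. Let $\hat\varphi_e$ be the empirical characteristic function of the covariates in environment $e$. Define
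$$\hat h(z)=\max\Big\{\frac1n,\ (2\pi)^{-d}\int_{\|\xi\|\le\log n}\cos(\xi^\top z)\,\mathrm{Re}\,\frac{\hat\varphi_1(\xi)\overline{\hat\varphi_0(\xi)}}{|\hat\varphi_0(\xi)|^2+n^{-1/4}}\,d\xi\Big\},$$
and set
$$\hat w(x,x')=\hat h(x-x'),\qquad\hat\ell(x)=\|\hat h\|_\infty^{-1/2}\min_{\|z\|\le2\|x\|}\hat h(z).$$
Then $\hat\omega\ge0$, because $\|x-x'\|\le2\max(\|x\|,\|x'\|)$. Let $\hat F^1(\cdot\mid x)$ be the empirical distribution of the responses of the $\lceil n^{1/2}\rceil$ nearest neighbours of $x$ in the interventional sample.

**Theorem 4.** *Assume (1), (3) and (4). Suppose $\varepsilon_X$ has a density, and its characteristic function is nonzero almost everywhere. Suppose $U$ has a continuous, positive, symmetric density and an integrable characteristic function. Then, for every absolutely continuous probability measure $\nu$ on $\mathbb R^d$,*
$$\int\sup_y|\hat F(y\mid x)-F^*(y\mid x)|\,\nu(dx)\to0\quad\text{in probability}.$$

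Consequently, $\hat F$ is asymptotically calibrated under every intervention whose covariates have a density.

## 5 Discussion

One noise intervention and an observational sample determine the do-interventional distribution in a nonparametric, nonseparable model with arbitrary hidden confounding. For bounded covariates, learning it is no harder in rate than distributional regression. This is compatible with the impossibility result of Henzi et al. (2025), which concerns constancy of expected scores and not calibration.

The results have limits. They require a continuous response that is monotone in a scalar noise variable. The intervention must act through $\varepsilon_X$ alone, with a kernel that is known or can be recovered from the covariate distributions, so interventions on hidden variables are excluded. The constant $\kappa$ can be very large for weak noise or in high dimension. We have not studied the method numerically. Open questions include an exact identification criterion for nonreversible interventions and the optimal dependence of the error on the noise level.

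## Appendix A: Proofs

### A.1 Proof of Proposition 1

Let $\delta$ be the supremum on the right. Under every intervention with covariates in $\mathcal X$, we have $|F(Y\mid X)-V|\le\delta$ by (2), and $V$ is uniform. Hence $\mathrm{cal}_{\mathcal X}(F)\le\delta$.

Conversely, consider $\mathrm{do}(X=x)$, fix $y$, and put $t=F(y\mid x)$. By monotonicity, $P\{F(Y\mid x)\le t\}\ge F^*(y\mid x)$, while $P\{F(Y\mid x)\le\tau\}\le F^*(y\mid x)$ for all $\tau<t$. Hence $\mathrm{cal}_{\mathcal X}(F)\ge|t-F^*(y\mid x)|$. ∎

### A.2 Proof of Theorem 1

(i) Let $C(\cdot\mid x)$ be the conditional law of $V$ given $\varepsilon_X=x$. By reversibility, the joint law of $(X^1,V)$ is
$$\int_{x'}p(x')\,m(dx')K(x',dx)\,C(dv\mid x')=m(dx)\int_{x'}K(x,dx')\,p(x')\,C(dv\mid x').$$
So the law of $V$ given $X^1=x$ is proportional to $\int K(x,dx')p(x')C(\cdot\mid x')$. By the construction of $Q$, this is also the law of $V'$ under $Q$, given $X=x$ and $V$. The law of $X$ under $Q$ is absolutely continuous with respect to $P_X^1$. Therefore (2) gives
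$$F^1(Y\mid X)=Q(V'\le V\mid X,V)\qquad Q\text{-almost surely}.$$
As there are no ties, $2F^1(Y\mid X)-1=\mathbb E_Q\{\mathrm{sgn}(V-V')\mid X,V\}$. The two units are exchangeable under $Q$, so
$$\mathbb E_Q\big[F\{2F^1(Y\mid X)-1\}\big]=\mathbb E_Q\{F\,\mathrm{sgn}(V-V')\}=\tfrac12\mathbb E_Q\{(F-F')\,\mathrm{sgn}(V-V')\}.$$
Substituting into (6) gives (7).

(ii) Now $Q=Z^{-1}k(x,x')\,P^0\otimes P^0$ is equivalent to $P^0\otimes P^0$. Independent uniform variables have no ties, so (7) applies.

Suppose $S(F)=0$ and $F(Y^0\mid X^0)$ is uniform. For two independent observational units, (7) gives $(F-F')(V-V')\ge0$ almost surely, and neither factor vanishes. Thus $1(F'<F)=1(V'<V)$ almost surely. Integrating over the second unit gives $F=V$.

Finally, let $\tilde F^*$ belong to another model with the same $K$, $P^0$ and $P^1$. Both models have the same score $S$. Applying (i) in the second model gives $S(\tilde F^*)=0$, and $\tilde F^*(Y^0\mid X^0)$ is uniform. Hence $\tilde F^*(Y^0\mid X^0)=F^*(Y^0\mid X^0)$ almost surely, so the two models have the same functions $A_x$. By (5), both $F^*(\cdot\mid x)$ and $\tilde F^*(\cdot\mid x)$ equal $A_x^{-1}\{F^1(\cdot\mid x)\}$ for $P^1_X$-almost every $x$. ∎

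### A.3 Proof of Theorem 2

The intervention is reversible with $m$ equal to Lebesgue measure, since $0<Z\le\|p\|_\infty$. Also, $P^1_X$ is equivalent to $m$.

*Sufficiency.* Let $\tilde F^*$ belong to another model with the same $K$, $P^0$ and $P^1$. The law of $Y^0$ given $X^0$ is atomless. So, in both models, the noise is conditionally atomless and has no ties under $Q$. Theorem 1(i) in the second model gives $S(\tilde F^*)=0$.

Put $\rho_x(v)=\tilde F^*\{f(x,v)\mid x\}$, which is continuous and nondecreasing in $v$. Theorem 1(i) in the first model and positivity of the density give
$$\{\rho_x(v)-\rho_{x+u}(v')\}(v-v')\ge0$$
for almost every $(x,u,v,v')$. Here $u$ follows the law of $U$ and the other variables carry Lebesgue measure. By continuity, for almost every $(x,u)$ this holds for all $v,v'$. Letting $v'\to v$ from either side yields $\rho_x=\rho_{x+u}$.

Fix $v$. The vectors $u$ for which $\rho_{x+u}(v)=\rho_x(v)$ for almost every $x$ form a subgroup. It is closed, because translation is continuous in $L^1_{\rm loc}$. It contains $U$ almost surely, so it is $\mathbb R^d$. Therefore $\rho_x(v)$ is almost everywhere constant in $x$.

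Using rational $v$ and continuity, there is a single continuous nondecreasing $\rho$ with $\rho_x=\rho$ for almost every $x$. Since $\rho(V)=\tilde F^*(Y^0\mid X^0)$ is uniform, $\rho$ is the identity. Hence $\tilde F^*(\cdot\mid x)=F^*(\cdot\mid x)$ on the range of $f(x,\cdot)$, and by monotonicity everywhere.

*Necessity.* If $U$ is concentrated on a proper closed subgroup, there is $\xi\ne0$ with $\xi^\top U\in2\pi\mathbb Z$ almost surely. The maps
$$r_x(v)=v+\tfrac12\cos(\xi^\top x)\,v(1-v)$$
are increasing homeomorphisms of $(0,1)$, and $r_{X^1}=r_{X^0}$ almost surely. The variable $r_{X^0}(V)$ has a positive density on $(0,1)$. Let $J$ be its distribution function, and define
$$\tilde V=J\{r_{X^0}(V)\},\qquad\tilde f(x,v)=f\big[x,r_x^{-1}\{J^{-1}(v)\}\big].$$
Then $\tilde V$ is uniform, $U$ is independent of $(\varepsilon_X,\tilde V)$, and $\tilde f(X^e,\tilde V)=Y^e$ for $e=0,1$. The new model has $\tilde F^*(y\mid x)=J[r_x\{F^*(y\mid x)\}]$. The map $J\circ r_x$ is the identity for at most one value of $\cos(\xi^\top x)$. So $\tilde F^*(\cdot\mid x)\neq F^*(\cdot\mid x)$ for almost every $x$. ∎

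### A.4 Proofs for Example 1

With respect to $m(dx)=\exp\{-(1-a^2)x^2/(2\sigma^2)\}\,dx$, the kernel has the symmetric density
$$k(x,x')\propto\exp\{(2axx'-a^2x^2-a^2x'^2)/(2\sigma^2)\}.$$
Its expectation $Z$ at two independent standard normal variables is finite exactly when $a^2+\sigma^2>a$. In that case Theorem 1 applies.

Now suppose $a^2+\sigma^2<a$. Given $X^1=x$, we have $X^0\sim\mathcal N(\beta x,\varsigma^2)$, where $\beta=a/(a^2+\sigma^2)>1$ and $\varsigma^2=\sigma^2/(a^2+\sigma^2)$. Put $c=(\beta^2-1)^{1/2}/\varsigma$ and $\phi(x)=2\Phi(cx)-1$. Then $\mathbb E\,\phi(X^0)=0$ and
$$\mathbb E\{\phi(X^0)\mid X^1=x\}=2\Phi\{c\beta x/(1+c^2\varsigma^2)^{1/2}\}-1=\phi(x).$$

Let $V$ be independent of $X^0$. Put $r_x(v)=v+\phi(x)v(1-v)$ and $\tilde V=r_{X^0}^{-1}(V)$. Then $\tilde V$ is uniform, and $\mathbb P(\tilde V\le v\mid X^e=x)=r_x(v)$ for both $e=0$ and $e=1$. So the mechanism $\tilde f(x,v)=f\{x,r_x(v)\}$ with noise $\tilde V$ reproduces $P^0$ and $P^1$. Its do-interventional distribution function $r_x^{-1}\{F^*(\cdot\mid x)\}$ differs from $F^*(\cdot\mid x)$ for all $x\ne0$. ∎

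### A.5 Proof of Lemma 1

Let $\Theta$ be the iteration map. Its $i$th coordinate is nondecreasing in $u_j$ for $j\ne i$. It is also nondecreasing in $u_i$, because $u_i\mapsto\Psi_{X_i}(u_i;u)$ has Lipschitz constant at most $\gamma_i^{-1}$. Adding $\delta$ to all coordinates of $u$ adds $\{1-\gamma_i\hat\ell(X_i)\}\delta$ to $\Theta_i(u)$.

Apply these facts to the inequality $u\le u'+\|u-u'\|_\infty$, and then with $u$ and $u'$ exchanged. This gives the stated contraction. Banach's fixed-point theorem completes the proof. ∎

### A.6 Proof of Theorem 3

Let $\Delta$ be the uniform error of $\hat F^1$ on $\mathcal X$. Put
$$\delta=\kappa\Delta+2E_n+G_n+\kappa\eta,\qquad\mathbf V=(V_1,\dots,V_n),\qquad\bar w(x)=\mathbb E\{w(x,X^0)\}.$$

*Step 1: the true noise variables nearly solve the equations.* Fix $x\in\mathcal X$ and $y$, and let $v=F^*(y\mid x)$. The quantity $H(v-V_j)$ is the average of $1(V_j\le v')$ over $v'\in[v-\eta,v+\eta]$. For every $v'$, the sum $n^{-1}\sum_j\{\hat w(x,X_j)-1\}1(V_j\le v')$ is within $E_n+G_n$ of $\mathbb E[\{w(x,X^0)-1\}1(V\le v')]$. This expectation is $\kappa$-Lipschitz in $v'$, since $V$ is uniform. By (5),
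$$|\Psi_x(v;\mathbf V)-\bar w(x)F^1(y\mid x)|\le E_n+G_n+\kappa\eta.$$
Also, $|b(x,y)-\bar w(x)F^1(y\mid x)|\le\kappa\Delta+E_n$. Hence
$$|\Psi_x\{F^*(y\mid x);\mathbf V\}-b(x,y)|\le\delta\qquad\text{for all }x\in\mathcal X,\ y\in\mathbb R. \tag{10}$$

*Step 2: comparison at the sample points.* Let $i$ maximize $\hat u_i-V_i$. Then $\hat u_i-\hat u_j\ge V_i-V_j$ for all $j$, so
$$b(X_i,Y_i)=\Psi_{X_i}(\hat u_i;\hat u)\ge\Psi_{X_i}(V_i;\mathbf V)+\hat u_i-V_i.$$
By (10), $\hat u_i-V_i\le\delta$. The same argument at the minimizing index gives $\max_j|\hat u_j-V_j|\le\delta$.

*Step 3: new points.* Let $v=F^*(y\mid x)$ and $t=\hat t(x,y)$. If $t>v+\delta$, then $t-\hat u_j\ge v-V_j$ for all $j$. This gives $b(x,y)=\Psi_x(t;\hat u)>\Psi_x(v;\mathbf V)+\delta$, contradicting (10). The case $t<v-\delta$ is symmetric, so $|t-v|\le\delta$. Therefore
$$\frac1n\sum_j1(V_j\le v-2\delta)\le\hat F(y\mid x)\le\frac1n\sum_j1(V_j\le v+2\delta).$$
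Thus $|\hat F(y\mid x)-v|\le2\delta+G_n$, and Proposition 1 finishes the proof. ∎

### A.7 Proof of Corollary 1

Constants below depend only on $s$, $d$ and $L$. Partition $\mathcal X$ into cubes of side $\beta\asymp(\log n/n)^{1/(2s+d)}$.

*Upper bound.* Let $w(x,x')$ be the density of $U$ at $x-x'$, divided by its minimum over $\mathcal X\times\mathcal X$. Then $1\le w\le C$, and $w$ is Lipschitz in $x$ and in $(a,\Sigma)$.

Estimate $(a,\Sigma)$ by the differences of sample means and sample covariances, projected onto the parameter set, and let $\hat w$ be the plug-in estimate. Then $\mathbb E\sup|\hat w-w|\le Cn^{-1/2}$. Apply Hoeffding's inequality on a grid of mesh $1/n$ in $(x,v)$, using the Lipschitz property in $x$ and monotonicity in $v$. This gives $\mathbb E(E_n+G_n)\le C(\log n/n)^{1/2}$.

To construct $\hat F^1$, rescale each cube to $[0,1]^d$. Within the cube, regress $1(Y_i^1\le y)$ by least squares on the monomials $\psi_l$ of degree less than $s$. The density of $X^1$ is bounded above and below on $\mathcal X$. By Bernstein's inequality, with probability at least $1-C/n$, every cube contains $N\asymp n\beta^d$ points and has a normalized Gram matrix with smallest eigenvalue bounded away from zero. On this event, Taylor's theorem bounds the error on a cube by
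$$C\beta^s+C\max_l\sup_y\Big|\frac1N\sum_i\psi_l(X_i^1)1(Y_i^1\le y)-\frac1N\sum_i\psi_l(X_i^1)F^1(y\mid X_i^1)\Big|.$$

Condition on the covariates. Both sums are nondecreasing in $y$, and the second is continuous. Up to an error $1/N$, it therefore suffices to consider $N+1$ values of $y$ at which the second sum takes equally spaced values. Hoeffding's inequality and a union bound over all cubes bound the supremum by $C\{\log n/(n\beta^d)\}^{1/2}\le C'\beta^s$, with probability at least $1-C/n$.

Clipping the fit to $[0,1]$ and taking its running supremum in $y$ yields a prediction without increasing the uniform error. Theorem 3 and $\mathrm{cal}_{\mathcal X}\le1$ give the upper bound.

*Lower bound.* Let $\varepsilon_X$ be uniform on $\mathcal X$ and independent of $V$, and let $U\sim\mathcal N(0,I)$. Take
$$F^*(y\mid x)=y-\theta(x)y(1-y),\qquad y\in[0,1].$$
Here $\theta$ is either zero or a smooth bump of height $c\beta^s$ supported in one of the $M=\beta^{-d}$ cubes. Then $F^1=F^*$, and for small $c$ all these models belong to $\mathcal M$.

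They are separated by $c\beta^s/4$ in uniform distance. The Kullback–Leibler divergence of the full sample from the model with $\theta=0$ is at most $Cc^2n\beta^{2s+d}$, which is at most $(\log M)/16$ for small $c$. Under this divergence bound, every estimator errs by at least half the separation, with probability bounded away from zero, in one of the models (Tsybakov, 2009, Theorem 2.5). Proposition 1 completes the proof. ∎

### A.8 Proof of Theorem 4

Define $w$ and $\ell$ from $h$ in the same way as $\hat w$ and $\hat\ell$ are defined from $\hat h$. Both are bounded, and $\ell>0$. Put $t_j=T(V_j)$ and $\mathbf t=(t_1,\dots,t_n)$.

*Step 1: the inputs are consistent.* Let $\varphi_0$ and $\varphi_U$ be the characteristic functions of $X^0$ and $U$, and let $\alpha=n^{-1/4}$. The map $z\mapsto\bar z/(|z|^2+\alpha)$ is $3/\alpha$-Lipschitz and bounded by $1/\alpha$. So the ratio in the definition of $\hat h$ differs from $\varphi_U|\varphi_0|^2/(|\varphi_0|^2+\alpha)$ by at most $4n^{-1/4}$ in expected absolute value.

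The latter function converges to $\varphi_U$ in $L^1$ by dominated convergence. Fourier inversion gives $\|\hat h-h\|_\infty\to0$ in probability. Hence $\hat w\to w$ and $\hat\ell\to\ell$ uniformly, in probability.

Nearest-neighbour regression with $k\to\infty$ and $k/n\to0$ is $L^1$-consistent for every bounded response (Stone, 1977). Apply this to $1(Y^1\le y)$ for rational $y$. Since $\hat F^1$ is monotone and $F^1$ is continuous in $y$, the error
$$\Delta_n(x)=\sup_y|\hat F^1(y\mid x)-F^1(y\mid x)|$$
satisfies $\mathbb E\int\Delta_n\,dP^1_X\to0$. As $\Delta_n\le1$ and $X^1$ has a positive density, the same holds with $P_X^0$ or $\nu$ in place of $P^1_X$.

*Step 2: the residuals vanish.* Define
$$r_n(x)=\sup_y\big|\Psi_x[T\{F^*(y\mid x)\};\mathbf t]-b(x,y)\big|.$$
By (8) and Step 1, $r_n(x)\le e_n(x)+\|h\|_\infty\Delta_n(x)+o_P(1)$. The last term is uniform in $x$, and
$$e_n(x)=\sup_v\Big|\frac1n\sum_j\omega(x,X_j)H\{T(v)-t_j\}-\mathbb E\{\omega(x,X^0)1(V\le v)\}\Big|+\Big|\frac1n\sum_jw(x,X_j)-\mathbb E\{w(x,X^0)\}\Big|.$$

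The functions $e_n$ are uniformly bounded. For fixed $x$, $e_n(x)\to0$ by the Glivenko–Cantelli theorem, because $T(V)$ is atomless and $\eta\to0$. Replacing one observation in the sums by an independent copy changes $e_n$ by $O(1/n)$ uniformly, so $\mathbb E\,e_n(X_1)\to0$ as well. Finally, $\hat F^1$ is independent of the observational sample. It follows that, in probability,
$$\frac1n\sum_ir_n(X_i)\to0,\qquad\int r_n\,d\nu\to0. \tag{11}$$

*Step 3: an $L^1$ comparison.* Put $\sigma_i=\mathrm{sgn}(\hat u_i-t_i)$ and $B_{ij}=H(\hat u_i-\hat u_j)-H(t_i-t_j)$. The array $B$ is antisymmetric, and $\hat\omega$ is symmetric. Thus
$$\sum_i\sigma_i\{\Psi_{X_i}(\hat u_i;\hat u)-\Psi_{X_i}(t_i;\mathbf t)\}=\sum_i\hat\ell(X_i)|\hat u_i-t_i|+\frac1{2n}\sum_{i,j}\hat\omega(X_i,X_j)(\sigma_i-\sigma_j)B_{ij}.$$
If $\sigma_i>\sigma_j$, then $\hat u_i-\hat u_j\ge t_i-t_j$, so $B_{ij}\ge0$. Hence the last sum is nonnegative. By (9), the left side is at most $\sum_ir_n(X_i)$.

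Now (11) gives $n^{-1}\sum_i\hat\ell(X_i)|\hat u_i-t_i|\to0$ in probability. Since $\hat\ell\to\ell$ uniformly and $\ell>0$, for every $\delta>0$,
$$N_n(\delta)=\frac1n\,\#\{i:|\hat u_i-t_i|>\delta\}\to0\quad\text{in probability}.$$

*Step 4: new points.* Fix $(x,y)$ and put $t=T\{F^*(y\mid x)\}$. Suppose $\hat t(x,y)>t+\delta$. Then $\hat t(x,y)-\hat u_j\ge t-t_j$ for all but a fraction $N_n(\delta)$ of the indices. Therefore
$$b(x,y)\ge\Psi_x(t;\mathbf t)+\hat\ell(x)\{\hat t(x,y)-t\}-\|\hat h\|_\infty N_n(\delta).$$
Combining this with the symmetric case gives
$$\sup_y\big|\hat t(x,y)-T\{F^*(y\mid x)\}\big|\le\max\Big\{\delta,\ \frac{r_n(x)+\|\hat h\|_\infty N_n(\delta)}{\hat\ell(x)}\Big\}.$$

By (11), the right side equals $\delta$ outside a set of $x$ whose $\nu$-measure tends to zero in probability. For $x$ outside this set, the definition of $\hat F$ gives
$$\sup_y|\hat F(y\mid x)-F^*(y\mid x)|\le N_n(\delta)+G_n+\sup_{t}\mathbb P\{|T(V)-t|\le2\delta\}.$$
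The first two terms tend to zero in probability. The third tends to zero as $\delta\downarrow0$, because $T(V)$ is atomless. Since the left side is always at most one, the theorem follows. ∎
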